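\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp bistability threshold, global relaxation and entanglement limit\\ of ion strings in quantum potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a string of $N$ ions lying across the standing wave of a pumped optical resonator, where linear and zigzag arrays were predicted to coexist at cooperativities $\mathcal C>1$. We derive an optimal bound on the hysteresis loop, valid for any $N$, any fixed axial positions and any illumination profile. The threshold for coexistence is $\mathcal C=1/\sqrt2$ for a pump resonant with the empty cavity, and $\mathcal C=2/3$ at the best detuning. We then construct a Lyapunov function for the nonlinear mean-field equations, with retardation fully included. It proves that, for a pump at or below the cavity frequency and arbitrarily weak friction, the crystal relaxes to equilibrium from every initial state. Finally, we obtain the stationary state of the linearised fluctuations in closed form for any number of vibrational modes. It yields a simple condition guaranteeing photon-phonon entanglement, and shows that the logarithmic negativity stays below $\ln(5/3)$ for every crystal.
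\end{abstract}

\maketitle

Cold ions in a trap form crystals whose shape is set by the balance of confinement and Coulomb repulsion \cite{Dubin}. The simplest change of shape is the buckling of a string into a zigzag, which in free space is a continuous transition \cite{Fishman}. Ion crystals can also be strongly coupled to an optical resonator \cite{Herskind}. The light then exerts forces whose strength depends on the positions of all the ions.

Cormick and Morigi predicted that this back-action makes the linear and zigzag arrays bistable, that the cavity cools the string into one of them, and that the resulting state can be entangled \cite{CM12,CM13}. They found bistability for cooperativities $\mathcal C>1$ in a model retaining one harmonic mode, and numerically for 60 ions at $\mathcal C=2$. Later work addressed strings parallel to the cavity axis \cite{Fogarty15,Fogarty16,Kahan24} and single ions in the few-photon regime \cite{Kahan21,Kahan23}. For one coordinate in a quartic model of the intensity profile, Ref.~\cite{Kahan21} determined the cooperativity at which the transition turns discontinuous. For one mechanical mode, Ghobadi, Bahrampour and Simon solved for the stationary fluctuations and found a maximal logarithmic negativity of $\ln(5/3)$ \cite{Ghobadi}.

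These studies leave three questions open. The first is how much cooperativity an inhomogeneous, anharmonic string needs in order to be bistable. The second is whether the string reaches a static structure at all. Cooling into such a structure was inferred from equations linearised about it, whereas retarded light forces can sustain limit cycles and chaos at large amplitudes \cite{Marquardt,Roque}. The third is whether many vibrational modes can share more entanglement with the field than a single one.

In this Letter we answer these questions analytically, within the semiclassical model of Refs.~\cite{CM12,CM13}. The ions have mass $m$ and charge $q$ and move in the $x$-$y$ plane, with the string along $y$ and the cavity axis along $x$. We collect their coordinates in the vector $\mathbf r$. Their potential energy $V_{\rm ion}$ consists of the Coulomb repulsion and of a harmonic trap with axial and transverse frequencies $\omega_a$ and $\omega_t$. In the frame of the pump, whose strength is $\eta>0$, the Hamiltonian is
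\beq
\label{eq:H}
H=E_{\rm kin}+V_{\rm ion}+\hbar\Delta(\mathbf r)\,a^\dagger a-{\rm i}\hbar\eta(a-a^\dagger)\,,
\eeq
where
\beq
\Delta(\mathbf r)=\sum_{j=1}^N u_j\cos^2(kx_j)-\Delta_c\,.
\eeq
Here $k$ is the cavity wave number and $\Delta_c$ is the pump frequency minus that of the empty cavity. For a mode of width $\sigma$, coupling $g_0$ and pump-atom detuning $\Delta_0>0$ one has $u_j=(g_0^2/\Delta_0)e^{-y_j^2/\sigma^2}$. The field amplitude decays at rate $\kappa$, and spontaneous emission is neglected. The mean values obey
\begin{align}
\dot a&=-(\kappa+{\rm i}\Delta)a+\eta\,,\label{eq:a}\\
m\ddot{\mathbf r}&=-\nabla V_{\rm ion}-\hbar n\nabla\Delta-m\Gamma\dot{\mathbf r}\,,\label{eq:r}
\end{align}
with $n=|a|^2$ the photon number and $\Gamma\ge0$ a friction rate. At equilibrium $a$ equals $\bar a=\eta/(\kappa+{\rm i}\Delta)$ and $\mathbf r$ is a critical point of $V_{\rm tot}=V_{\rm ion}+V_{\rm eff}$, where \cite{CM12,Fischer}
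\beq
V_{\rm eff}=(\hbar\eta^2/\kappa)\arctan(\Delta/\kappa)\,.
\eeq

We begin with the equilibria. For the moment the $y_j$ are held at arbitrary distinct values and the $u_j\ge0$ are arbitrary. All $N$ transverse coordinates and the full Coulomb interaction are retained. Let
\beq
\mathcal C=\sum_j u_j/\kappa>0\,,\qquad d=\mathcal C-\Delta_c/\kappa\,,
\eeq
so that $\kappa d$ is the value of $\Delta$ in the linear array $x=0$. We assume that this array is stable in the dark, namely, that the transverse Hessian $K$ of $V_{\rm ion}$ at $x=0$ is positive definite. With light the Hessian becomes $K-2\hbar k^2n\,{\rm diag}(u_j)$. It remains positive semidefinite up to a photon number $n_{\rm th}$, reached at the pump strength $\eta_{\rm th}^2=n_{\rm th}\kappa^2(1+d^2)$. We set $\theta_j=kx_j$ and write $\av{f}_u=\sum_ju_jf_j/\sum_ju_j$.

Our first result is that \emph{every equilibrium other than the linear array satisfies}
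\beq
\label{eq:R}
\frac{\eta^2}{\eta_{\rm th}^2}\ge R(\vartheta)\equiv\frac{2\vartheta}{\sin2\vartheta}\,
\frac{1+(d-\mathcal C\sin^2\vartheta)^2}{1+d^2}\,,
\eeq
\emph{where $\vartheta\in(0,\pi/2)$ is defined by $\sin^2\vartheta=\av{\sin^2\theta}_u$.} To derive it, we note that
\beq
x\cdot\nabla V_{\rm ion}=m\omega_t^2|x|^2-\frac{q^2}{4\pi\epsilon_0}\sum_{i<j}\frac{(x_i-x_j)^2}{|\vec r_i-\vec r_j|^3}\ge x^TKx\,,
\eeq
since $x^TKx$ is the same expression with $|y_i-y_j|$ in place of $|\vec r_i-\vec r_j|$. By the definition of $n_{\rm th}$, we also have $x^TKx\ge2\hbar n_{\rm th}\sum_ju_j\theta_j^2$. At equilibrium Eq.~\eqref{eq:r} gives $x\cdot\nabla V_{\rm ion}=2\hbar n\sum_ju_j\theta_j\sin\theta_j\cos\theta_j$. Therefore
\beq
\label{eq:virial}
n\,\av{\theta\sin\theta\cos\theta}_u\ge n_{\rm th}\av{\theta^2}_u\,.
\eeq
The left-hand side is positive for $x\ne0$, because $K>0$, and hence $s\equiv\av{\sin^2\theta}_u$ lies strictly between 0 and 1. The Cauchy-Schwarz inequality and the concavity of $s(1-s)$ give
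\beq
\av{\theta\sin\theta\cos\theta}_u\le\av{\theta^2}_u^{1/2}\sin\vartheta\cos\vartheta\,.
\eeq
Moreover $\theta_j^2\ge\arcsin^2|\sin\theta_j|$, and $\arcsin^2\!\sqrt s$ is convex in $s$, its derivative $2\vartheta/\sin2\vartheta$ being increasing. Thus $\av{\theta^2}_u\ge\vartheta^2$, and Eq.~\eqref{eq:virial} yields $n/n_{\rm th}\ge2\vartheta/\sin2\vartheta$. Inserting $\eta^2=n\kappa^2[1+(d-\mathcal Cs)^2]$ we obtain Eq.~\eqref{eq:R}.

A second equilibrium can therefore coexist with the stable linear array only in the window $R_{\min}\le\eta^2/\eta_{\rm th}^2\le1$, with $R_{\min}=\inf R$. \emph{This window opens if and only if}
\beq
\label{eq:threshold}
3\,\mathcal Cd>1+d^2\,.
\eeq
Indeed, $R=1+2\vartheta^2[1/3-\mathcal Cd/(1+d^2)]+O(\vartheta^4)$, so that $R_{\min}<1$ when Eq.~\eqref{eq:threshold} holds. When it fails, the second factor in Eq.~\eqref{eq:R} exceeds $1-2s/3$. The first factor exceeds $(1-2s/3)^{-1}$ by the Cusa-Huygens inequality $\sin z/z<(2+\cos z)/3$ \cite{noteCusa}, and so $R>1$ for all $\vartheta$. For $\Delta_c=0$, the case treated in Ref.~\cite{CM12}, condition \eqref{eq:threshold} reads $\mathcal C>1/\sqrt2$. Since $1+d^2\ge2d$, the lowest threshold over all detunings is $\mathcal C=2/3$, reached at $\Delta_c=-\kappa/3$.

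We next show that the window is attained for every $N$, and that the threshold persists when the ions are free to move axially. The relevant small parameter is $(k\ell)^{-2}$, with $\ell$ the smaller of $\sigma$ and the ion spacing; $k\ell\simeq31$ in the example of Ref.~\cite{CM12}. We thus let $k\to\infty$ with $\eta k$ and the $\theta_j$ bounded, and evaluate $K$ and $u_j$ at the axial positions of the dark string. The optical energy and the energy of the transverse distortion are both $O(k^{-2})$. As the axial Hessian of the dark string is positive definite, the implicit function theorem allows us to eliminate the $y_j$, which shift by $O(k^{-2})$. Up to a constant, $k^2V_{\rm tot}$ becomes a smooth even function $\Phi_k(\theta)$, converging with all its derivatives to
\beq
\Phi(\theta)=\tfrac12\theta^TK\theta+k^2V_{\rm eff}\,.
\eeq
The derivation of Eq.~\eqref{eq:R} applies to $\Phi$ as well.

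Suppose that only one ion is illuminated, with $u_j=\kappa\mathcal C$ and $\theta_j=\vartheta$. Minimising the quadratic form over the other ions leaves a function of $\vartheta$ with derivative
\beq
\label{eq:attain}
\Phi'(\vartheta)=2\hbar k^2n_{\rm th}\kappa\,\mathcal C\,\vartheta\left[1-\frac{\eta^2}{\eta_{\rm th}^2R(\vartheta)}\right].
\eeq
For $R_{\min}<\eta^2/\eta_{\rm th}^2<1$ this is positive near $0$ and near $\pi/2$, and negative somewhere in between. Hence $\Phi$, which is analytic, has strict local minima at $0$ and at two points $\pm\vartheta\neq0$. Strict minima survive small perturbations, in particular a large but finite $k$ and a weak illumination of the other ions. A sufficiently narrow mode thus produces bistability at any pump strength inside the window. The uniformly illuminated one-mode model of Ref.~\cite{CM12} also has the form \eqref{eq:attain}. By Eq.~\eqref{eq:R}, no other choice of spacings or couplings gives a wider loop.

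Conversely, let $3\mathcal Cd<1+d^2$. Assume that, along a sequence $k\to\infty$, the function $\Phi_k$ has a critical point $\theta\ne0$ while its Hessian $\mathcal H_k$ at the origin is positive semidefinite. Equation~\eqref{eq:R} forces $\theta\to0$. Passing to a subsequence, we may take $\eta k$ and $\theta/|\theta|\to e$ to converge. With $\Phi_k^{(4)}$ the quartic Taylor term,
\beq
0=\theta\cdot\nabla\Phi_k=\theta^T\mathcal H_k\theta+4\Phi_k^{(4)}(\theta)+O(|\theta|^6)\,.
\eeq
Dividing by $|\theta|^2$ shows that $e$ is a zero mode of the limiting Hessian, so that $n=n_{\rm th}$ and $\av{e^2}_u>0$. Dividing by $|\theta|^4$ shows that $\Phi^{(4)}(e)\le0$. However,
\beq
\Phi^{(4)}(e)=\hbar k^2n_{\rm th}\kappa\,\mathcal C\left[\frac{\av{e^4}_u}{3}-\frac{\mathcal Cd}{1+d^2}\av{e^2}_u^2\right]
\eeq
is positive, because $\av{e^4}_u\ge\av{e^2}_u^2$. This contradiction shows that, for distortions on the scale of the wavelength, Eq.~\eqref{eq:threshold} is also the threshold of the freely moving string as $k\ell\to\infty$.

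We now turn to the dynamics, keeping all $2N$ coordinates and making no assumption on $k\ell$, on the amplitude of the motion, or on the ratio of $\kappa$ to the vibrational frequencies. The potential $V_{\rm eff}$ describes a field that follows the ions instantaneously, and $E_{\rm kin}+V_{\rm tot}$ need not decrease when the field lags behind. The lag can nevertheless be accounted for exactly. We write $a=\rho e^{-{\rm i}\phi}$ with $\rho=\sqrt n$ and $|\phi|\le\pi$, define $\phi_0(n)=\arccos\min\{1,\kappa\sqrt n/\eta\}$, and introduce
\beq
\label{eq:L}
L=H+2\hbar\kappa\left[n|\phi|+\int_n^\infty\phi_0(n')\,dn'\right],
\eeq
where $H$ is Eq.~\eqref{eq:H} evaluated on the mean values. Our second result is that \emph{$L$ never increases as long as $\Delta\ge0$, and that there}
\beq
\label{eq:Lbound}
L\ge E_{\rm kin}+V_{\rm tot}\,,
\eeq
\emph{with equality for $a=\bar a(\mathbf r)$.} For $\Delta_c\le0$ the condition $\Delta\ge0$ holds in every configuration.

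In polar form Eq.~\eqref{eq:a} reads
\beq
\dot\rho=\eta\cos\phi-\kappa\rho\,,\qquad\dot\phi=\Delta-(\eta/\rho)\sin\phi\,,
\eeq
and $H=E_{\rm kin}+V_{\rm ion}+\hbar\Delta n-2\hbar\eta\rho\sin\phi$. Differentiation gives $\dot H=-m\Gamma|\dot{\mathbf r}|^2-2\hbar\kappa n\dot\phi$. The function $L$ is locally Lipschitz, and $a$ vanishes only at isolated times, since there $\dot a=\eta$. Hence $L$ is absolutely continuous in time, and almost everywhere
\beq
\label{eq:Ldot}
\dot L=-m\Gamma|\dot{\mathbf r}|^2+2\hbar\kappa\left[\dot n\,(|\phi|-\phi_0)+n\Big(\frac{d|\phi|}{dt}-\dot\phi\Big)\right].
\eeq
The last term vanishes for $0<\phi<\pi$. Elsewhere $\sin\phi\le0$, so that $\Delta\ge0$ implies $\dot\phi\ge0$ and $d|\phi|/dt\le\dot\phi$. This term is thus never positive. Consider now the first term in the square brackets. For $\rho>\eta/\kappa$ we have $\dot n<0$ and $\phi_0=0$, so it is not positive either. For $\rho\le\eta/\kappa$ we have $\dot\rho=\eta(\cos|\phi|-\cos\phi_0)$. Then $|\phi|-\phi_0$ has the sign opposite to $\dot\rho$ and modulus at least $|\dot\rho|/\eta$. We conclude that $\dot L\le0$ everywhere, and that
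\beq
\label{eq:diss}
\dot L\le-m\Gamma|\dot{\mathbf r}|^2-\frac{4\hbar\kappa}{\eta}\rho\dot\rho^2\quad\text{for }\rho\le\eta/\kappa\,.
\eeq

To prove Eq.~\eqref{eq:Lbound}, we hold $\mathbf r$ fixed and let only the field evolve. The same calculation shows that $L-E_{\rm kin}-V_{\rm ion}$ does not increase while $a\to\bar a$, so this quantity is smallest at $\bar a$. There $\phi=\phi_0=\arctan(\Delta/\kappa)$ and $\rho=(\eta/\kappa)\cos\phi$, and the integral in Eq.~\eqref{eq:L} equals $(\eta/2\kappa)^2(\sin2\phi-2\phi\cos2\phi)$. Adding the terms gives $\hbar\eta^2\phi/\kappa=V_{\rm eff}$, as claimed.

Let us draw the consequences for $\Delta_c\le0$. First, \emph{the barriers of $V_{\rm tot}$ confine the retarded dynamics.} A trajectory starting with $L<E$ never leaves its connected component of the region $V_{\rm tot}<E$. In particular, every strict local minimum of $V_{\rm tot}$ is stable under the nonlinear equations; the field stays close to its equilibrium value because Eq.~\eqref{eq:a} is linear and damped. This applies to both structures in the bistable window.

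Second, \emph{for any $\Gamma>0$, however small, every trajectory approaches the set of equilibria}, and converges to one of them if they are isolated. This follows from LaSalle's invariance argument \cite{LaSalle}. Equation~\eqref{eq:Lbound} bounds the positions and velocities and excludes collisions, while $\dot\rho\le\eta-\kappa\rho$ gives $\limsup\rho\le\eta/\kappa$. The limit set of a trajectory is therefore compact, connected and invariant. It lies in $\rho\le\eta/\kappa$, and $L$ is constant on it. By Eq.~\eqref{eq:diss}, on each orbit in this set $\Gamma\dot{\mathbf r}=0$ and $\rho$ is constant. This constant is not zero, because $\eta>0$. Then $\cos\phi=\kappa\rho/\eta$ is constant, and so are $a$ and $\Delta$. For $\Gamma>0$ the orbit is an equilibrium. For $\Gamma=0$ we still obtain $\dot a\to0$, and the only motion that can survive is one that leaves the cavity frequency unchanged.

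For fixed $y_j$ the two results combine: when $\eta^2<R_{\min}\eta_{\rm th}^2$ and $\Gamma>0$, the linear array attracts every initial state. We also remark that Eq.~\eqref{eq:Ldot} does not depend on the form of $V_{\rm ion}$ or of $\Delta(\mathbf r)$. In any system obeying Eqs.~\eqref{eq:a} and \eqref{eq:r}, a self-sustained oscillation of the field, such as those of Refs.~\cite{Marquardt,Roque}, must therefore visit the region $\Delta<0$. We are not aware of an earlier Lyapunov function for these equations.

We finally consider the quantum fluctuations about an equilibrium at which $\Delta>0$ and the Hessian of $V_{\rm tot}$ is positive definite. We set $\Gamma=0$ and discuss trap heating below. As in Refs.~\cite{CM12,CM13}, we use the normal modes of $V_{\rm ion}+\hbar n\Delta(\mathbf r)$ at fixed $n$, with frequencies $\omega_\mu$. The displacement along mode $\mu$ is $\sqrt{\hbar/m}\,z_\mu$, and $[z_\mu,p_\mu]={\rm i}$. The coupling to the field is $G_\mu=\sqrt{2\hbar n/m}\,\partial_\mu\Delta$, where $\partial_\mu$ is the derivative along that mode. After a rotation within each degenerate eigenspace, at most one mode per frequency is coupled. The uncoupled modes evolve freely and are omitted. Let $X$ and $P$ be the amplitude and phase quadratures of $a-\bar a$, with $[X,P]={\rm i}$, and let $\Omega^2=\kappa^2+\Delta^2$. It is convenient to replace $P$ by $Y=P-\kappa X/\Delta$, which is also conjugate to $X$. The linearised Heisenberg-Langevin equations \cite{Gardiner} become
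\begin{align}
\dot X&=\Delta Y+\xi_X\,,\nonumber\\
\dot Y&=-2\kappa Y-(\Omega^2/\Delta)X-{\textstyle\sum_\mu}G_\mu z_\mu+\xi_Y\,,\label{eq:HL}\\
\dot z_\mu&=p_\mu\,,\qquad\dot p_\mu=-\omega_\mu^2z_\mu-G_\mu X\,.\nonumber
\end{align}
The vacuum noises $\xi_X$ and $\xi_Y$ are white, with symmetrised strengths $\kappa$ and $\kappa\Omega^2/\Delta^2$ and cross-correlation $-\kappa^2/\Delta$.

In this basis the Hessian of $V_{\rm tot}/m$ is ${\rm diag}(\omega_\mu^2)-\Delta GG^T/\Omega^2$. Its positivity means that $\omega_\mu^2>0$ and
\beq
\chi\equiv\sum_\mu w_\mu<1\,,\qquad w_\mu=\frac{\Delta G_\mu^2}{\Omega^2\omega_\mu^2}\,.
\eeq
The form $\Delta Y^2+\Omega^2X^2/\Delta+\sum_\mu(p_\mu^2+\omega_\mu^2z_\mu^2+2G_\mu Xz_\mu)$ is then positive definite, and without noise its time derivative is $-4\kappa\Delta Y^2$. If $Y$ vanishes at all times, $X$ and $\sum_\mu G_\mu z_\mu$ are constant. As the frequencies are distinct no mode can oscillate, and $\chi<1$ forces all variables to vanish. The drift in Eq.~\eqref{eq:HL} is thus strictly stable (see also the stability analysis of Ref.~\cite{CM13}), and there is a unique stationary Gaussian state.

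Our third result is this state in closed form. With
\beq
S=\frac1{4(1-\chi)}\,,\quad h_\mu=\frac{G_\mu}{\omega_\mu^2}\,,\quad D_\mu=\frac{\omega_\mu^2+\Omega^2}{4\Delta\omega_\mu^2}\,,
\eeq
\emph{the symmetrised second moments are, for any number of modes and any coupling strength,}
\begin{align}
&\av{X^2}=\tfrac14+S\,,\quad\av{XY}=-\frac{\kappa}{2\Delta}\,,\quad\av{Y^2}=\frac{\Omega^2}{2\Delta^2}\,,\nonumber\\
&\av{Xz_\mu}=-Sh_\mu\,,\qquad\av{Yp_\mu}=G_\mu/(4\Delta)\,,\label{eq:cov}\\
&\av{z_\mu z_{\mu'}}=D_\mu\delta_{\mu\mu'}+Sh_\mu h_{\mu'}\,,\quad
\av{p_\mu p_{\mu'}}=\omega_\mu^2D_\mu\delta_{\mu\mu'}\,,\nonumber
\end{align}
\emph{and} $\av{Xp_\mu}=\av{Yz_\mu}=\av{z_\mu p_{\mu'}}=0$. To verify this we insert the vanishing moments into the stationarity conditions that follow from Eq.~\eqref{eq:HL}. Those for $Xz_\mu$, $z_\mu z_{\mu'}$ and $p_\mu p_{\mu'}$ hold identically. The others read
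\begin{align*}
&2\Delta\av{XY}=-\kappa\,,\qquad 2\kappa\av{Yp_\mu}=-G_\mu\av{XY}\,,\\
&4\kappa\av{Y^2}+2(\Omega^2/\Delta)\av{XY}=\kappa\Omega^2/\Delta^2\,,\\
&\Delta\av{Y^2}-2\kappa\av{XY}-\frac{\kappa^2}{\Delta}=\frac{\Omega^2}{\Delta}\av{X^2}+{\textstyle\sum_\mu}G_\mu\av{Xz_\mu}\,,\\
&\Delta\av{Yp_\mu}=\omega_\mu^2\av{Xz_\mu}+G_\mu\av{X^2}\,,\\
&\av{Yp_\mu}=(\Omega^2/\Delta)\av{Xz_\mu}+{\textstyle\sum_{\mu'}}G_{\mu'}\av{z_{\mu'}z_\mu}\,,\\
&\av{p_\mu p_{\mu'}}=\omega_{\mu'}^2\av{z_\mu z_{\mu'}}+G_{\mu'}\av{Xz_\mu}\,.
\end{align*}
Equation~\eqref{eq:cov} satisfies each of them, as one sees using $\sum_\mu G_\mu h_\mu=\chi\Omega^2/\Delta$ and $S(1-\chi)=1/4$. For one mode it reproduces the phonon number of Ref.~\cite{Ghobadi}.

The kinetic energy of each coupled mode, $\hbar(\omega_\mu^2+\Omega^2)/(8\Delta)$, is independent of the couplings and of the other modes. The collective effects enter through the single number $\chi$, which can be read off the hysteresis loop. Along a branch of equilibria, differentiation of the force balance gives $d\Delta/dn=-\sum_\mu G_\mu h_\mu/(2n)$. Since $\eta^2=n\Omega^2$, it follows that $d\ln\eta^2/d\ln n=1-\chi$. In terms of the output intensity $I_{\rm out}=2\kappa n$,
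\beq
\av{X^2}=\frac14\left(1+\frac{d\ln I_{\rm out}}{d\ln\eta^2}\right).
\eeq

The solution also determines the logarithmic negativity $E_{\mathcal N}$ \cite{Vidal} between the field and all the coupled modes. We show that \emph{$E_{\mathcal N}>0$ whenever there are coupled modes and all of them have $\omega_\mu<4\Delta$, and that in every case}
\beq
\label{eq:EN}
E_{\mathcal N}<\ln(5/3)\,.
\eeq
Let $W$ be the covariance matrix \eqref{eq:cov}, and $\tilde J$ the symplectic form with the sign of the field block reversed. The symplectic eigenvalues of the partially transposed state are the positive roots $\nu$ of $\det(W+{\rm i}\nu\tilde J)$. At most one of them is below $1/2$ \cite{Serafini}, because reversing the field block changes the uncertainty relation $W+{\rm i}J/2\ge0$ by a matrix with only one negative eigenvalue. Thus $E_{\mathcal N}=\max\{0,-\ln2\nu_{\min}\}$.

We choose units with $\Omega=1$, take $0\le\nu\le1/2$, and define $\lambda_\mu=\omega_\mu^2$, $\tau=2\Delta\nu$, $T=4\tau^2<4$ and $Q(\lambda)=(1+\lambda)^2-T\lambda$, which is positive for $\lambda\ge0$. We add a weight $w_0=1-\chi$ at $\lambda_0=0$, so that the weights sum to one, and set
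\beq
\beta=\sum_{\mu\ge0}w_\mu\frac{1+\lambda_\mu}{Q(\lambda_\mu)}\,,\qquad
\gamma=\sum_{\mu\ge0}w_\mu\frac{\lambda_\mu}{Q(\lambda_\mu)}\,.
\eeq
The terms proportional to $S$ in $W$ form a matrix $Svv^T$, where $v$ has entry $1$ for $X$, entries $-h_\mu$ for $z_\mu$, and zeros elsewhere. We remove these terms and border the remaining matrix with $v$ and the corner element $-1/S$, which multiplies the determinant by $-1/S$. The modes now form separate $2\times2$ blocks, with determinants $Q(\lambda_\mu)/(16\Delta^2\lambda_\mu)>0$. We eliminate them by a Schur complement, using $\lambda(1+\lambda)=Q+T\lambda-(1+\lambda)$. After scaling the rows and columns for $X$, $Y$ and the border by $2$, $2\Delta$ and $1/2$, we are left with
\beq
\begin{pmatrix}
1&-2(\kappa+{\rm i}\tau)&1\\
-2(\kappa-{\rm i}\tau)&1+\beta-T\gamma&2{\rm i}\tau\gamma\\
1&-2{\rm i}\tau\gamma&-\beta
\end{pmatrix}.
\eeq
Since $\kappa^2=1-\Delta^2$, its determinant is $-F$, with
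\beq
\label{eq:F}
F=(1-\beta)^2+4\Delta^2\beta-T\left[\beta+\gamma(3+\beta-\gamma)\right].
\eeq
Hence $\det(W+{\rm i}\nu\tilde J)$ is a positive multiple of $F$, and the scalar equation $F=0$ gives $E_{\mathcal N}$ for any crystal.

The moments $M_l=\sum_{\mu\ge0}w_\mu\lambda_\mu^l/Q(\lambda_\mu)$ obey $M_0=\beta-\gamma>0$, $M_1=\gamma$ and $M_0+(2-T)M_1+M_2=1$. The Cauchy-Schwarz inequality $M_0M_2\ge M_1^2$ then reads
\beq
Z\equiv(\beta-\gamma)(1+T\gamma)-\beta^2\ge0\,.
\eeq
In the sum $F+Z$ the terms quadratic in $\beta$ and $\gamma$ cancel, and one finds
\begin{align}
F+Z&=\sum_{\mu\ge0}w_\mu\,f(\lambda_\mu)/Q(\lambda_\mu)\,,\label{eq:FZ}\\
f(\lambda)&=\lambda^2+4\Delta^2(1+\lambda)-T(1+5\lambda)\,.\nonumber
\end{align}
At $\nu=1/2$ we have $f=\lambda(\lambda-16\Delta^2)$. If all $\omega_\mu<4\Delta$, then $F<0$ at $\nu=1/2$, whereas $F>0$ at $\nu=0$. There is thus a root below $1/2$, and the state is entangled.

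For the upper bound we fix $0<\nu\le3/10$, so that $T\le36\Delta^2/25$, and regard $F$ and $Z$ as functions of $\gamma$ at fixed $\beta$. Since $Z<0$ at $\gamma=\beta$, there is a $\gamma_*\in[\gamma,\beta)$ at which $Z=0$. This equation and $\beta^2\ge4\gamma_*(\beta-\gamma_*)$ imply $\gamma_*\le1/(4-T)<1$. The derivative $\partial_\gamma F=-T(3+\beta-2\gamma)$ is therefore negative up to $\gamma_*$, and $F(\gamma)\ge F(\gamma_*)$. Putting $\lambda_*=\gamma_*/(\beta-\gamma_*)$, the equation $Z=0$ gives $\beta-\gamma_*=1/Q(\lambda_*)$. Thus $\beta$ and $\gamma_*$ are the values produced by a unit weight at $\lambda_*$, and Eq.~\eqref{eq:FZ} yields $F(\gamma_*)=f(\lambda_*)/Q(\lambda_*)$. Finally,
\beq
f(\lambda_*)\ge\kappa^2\lambda_*^2+\Delta^2(\lambda_*-8/5)^2>0\,.
\eeq
There is no root with $\nu\le3/10$, which proves Eq.~\eqref{eq:EN}.

The constant is optimal, because a single mode approaches it for $\chi\to1$, $\kappa/\Delta\to0$ and $\omega^2=8\Delta^2/5$ \cite{Ghobadi}. No number or arrangement of modes can therefore improve on the best single mode. Trap heating, described by a white-noise force on the ions, adds a positive semidefinite matrix to $W$. It can destroy the entanglement, but it cannot violate Eq.~\eqref{eq:EN}.

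In summary, the coexistence of linear and zigzag strings in a cavity has a sharp threshold, Eq.~\eqref{eq:threshold}, which does not depend on the number of ions and lies below $\mathcal C=1$ for a resonant pump. It is exact for fixed axial positions, and asymptotically exact for a free string when the wavelength is small compared with the ion spacing and the mode width. For $\Delta_c\le0$ and any nonzero friction, the Lyapunov function \eqref{eq:L} shows that the crystal comes to rest from arbitrary initial states, and that the barriers of the adiabatic potential confine it at any degree of retardation. About each stable structure the fluctuations are given by Eq.~\eqref{eq:cov}, and their entanglement obeys the optimal bound \eqref{eq:EN}. All these statements refer to the semiclassical model. They do not cover noise-induced switching between the structures, nor the few-photon regime or the immediate vicinity of an instability, where linearisation fails \cite{Kahan21,Kahan23}. Whether $L$ can be used to bound the switching rates remains open.

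\begin{thebibliography}{30}
\bibitem{noteCusa} The inequality holds for all $z>0$, since $z-3\sin z/(2+\cos z)$ vanishes at $z=0$ and has derivative $(1-\cos z)^2/(2+\cos z)^2$. We use it with $z=2\vartheta$.
\end{thebibliography}

\end{document}
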